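\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ov}{\overline}

\title[Dirac solitons by averaging]{A short proof of the existence of Dirac solitons\\ in one--dimensional NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self--contained proof of the theorem of Borrelli, Danesi, Dovetta and Tentarelli on \emph{Dirac solitons}, the standing waves of a periodic cubic nonlinear Schr\"odinger (NLS) equation that appear when a gap is opened at a Dirac point. At the energy of such a point all solutions of the linear equation are antiperiodic. Variation of constants therefore turns the NLS equation exactly into a periodic first order equation for one complex amplitude, whose mean over a period is the nonlinear Dirac (NLD) equation. One change of unknown and one contraction then give the soliton, the error bound in $H^2$ and the continuity of the branch. The Bloch transform is not needed.
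\end{abstract}

\maketitle

\noindent{\footnotesize AMS Subject Classification: 35Q55, 34C29, 34C37, 35Q41}

\smallskip
\noindent{\footnotesize Keywords: Dirac solitons, Dirac points, NLS equations, NLD equations, averaging, homoclinic solutions}

\section{Introduction and main results}

The purpose of this paper is to justify, by elementary means, a nonlinear Dirac equation as the effective model for standing waves of a periodic NLS equation on the line.

Let $\mathcal H:=-\partial_x^2+V$, with $V$ real and $1$--periodic, and suppose that two dispersion bands of $\mathcal H$ cross linearly at quasi--momentum $\pi$ and energy $\mu_*$. Such a crossing is called a \emph{Dirac point}, and a suitable periodic perturbation $\delta W$ opens a gap of width of order $\delta$ around $\mu_*$, see \cite{FLW17}. A \emph{Dirac soliton} is a localized solution of
\begin{equation}\label{NLS}
(\mathcal H+\delta W-\mu_\delta)\,u=|u|^2u,\qquad \mu_\delta:=\mu_*+\delta\mu_\sharp,
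\end{equation}
that is close, for small $\delta>0$, to
\begin{equation}\label{eq:lead}
v_\delta(x):=\sqrt\delta\,\big(\Psi_-(\delta x)\Phi_-(x)+\Psi_+(\delta x)\Phi_+(x)\big).
\end{equation}
Here $\Phi_\pm$ are the Bloch waves at the crossing, and the spinor $\Psi=(\Psi_-,\Psi_+)^T$ solves
\begin{equation}\label{NLD}
\begin{cases}
\phantom{-}ic_\sharp\Psi_-'+\vartheta_\sharp\Psi_+-\mu_\sharp\Psi_-=\beta_1\big(|\Psi_-|^2+2|\Psi_+|^2\big)\Psi_-+\beta_2\ov{\Psi_-}\,\Psi_+^2,\\[.1cm]
-ic_\sharp\Psi_+'+\vartheta_\sharp\Psi_--\mu_\sharp\Psi_+=\beta_1\big(|\Psi_+|^2+2|\Psi_-|^2\big)\Psi_++\beta_2\ov{\Psi_+}\,\Psi_-^2,
\end{cases}
\end{equation}
with coefficients specified below.

For $V\equiv0$, solutions of this kind were obtained by Pelinovsky and Schneider \cite{PS07} through a Lyapunov--Schmidt reduction in Fourier space. A two--dimensional separable problem is treated in \cite{DPS09}. The result for non--trivial $V$ is due to Borrelli, Danesi, Dovetta and Tentarelli \cite{BDDT}, and the time--dependent problem was then studied in \cite{D26}. The proof in \cite{BDDT}, the only one we are aware of, starts from a two--scale expansion and splits the Bloch transform of the remainder into parts near to and far from the Dirac point. It then solves two nested fixed point problems, with the help of several estimates from \cite{FLW17}.

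We treat \eqref{NLS} as an ordinary differential equation instead. In the basis $\Phi_\pm$ it becomes a planar system with rapidly oscillating coefficients, and \eqref{NLD} is the average of this system. There are no other modes to control.

The technique is the classical first order averaging of Krylov and Bogoliubov (see, e.g., \cite[Section 4.1]{GH83}). The closest use of it that we know is by Malomed, Wagenknecht and Yagasaki \cite[Section 4]{MWY12}. They find solitons in the narrow gaps of a periodically modulated coupled--mode system by variation of constants and averaging, followed by an analysis of stable and unstable manifolds. We replace this last step by a contraction in $H^1(\R)$, from which the error bound and the continuity in $\delta$ can be read off.

\subsection{Setting and main results}

Functions are complex--valued unless stated otherwise, and $L^2$, $H^k$ stand for $L^2(\R)$, $H^k(\R)$. We regard $\C$ and all function spaces as real vector spaces when we speak of linear maps or of the differential $D$. Constants implied by $\lesssim$ do not depend on $\delta$.

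\begin{assumption}[Assumptions on $V$]\label{ass:V}
$V$ is real, continuous and even, and $V(x+\frac12)=V(x)$. The number $\mu_*\in\R$ is such that
\begin{equation}\label{eq:hill}
-g''+Vg=\mu_*g
\end{equation}
has a non--trivial solution with $g(x+1)=-g(x)$.
\end{assumption}

By Proposition \ref{prop:bloch} below, \eqref{eq:hill} then has a solution $\Phi$, unique up to sign, with
\begin{equation}\label{eq:Phi}
\Phi(x+\tfrac12)=i\,\Phi(x),\qquad \Phi(-x)=\ov{\Phi(x)},\qquad \int_0^1|\Phi|^2\,dx=1.
\end{equation}
We fix either sign and set $\Phi_-:=\Phi$, $\Phi_+:=\ov\Phi$, and
\begin{equation}\label{eq:coeff}
c_\sharp:=2i\int_0^1\Phi'\,\ov\Phi\,dx,\qquad \beta_1:=\int_0^1|\Phi|^4\,dx,\qquad \beta_2:=\int_0^1\Phi^4\,dx.
\end{equation}

\begin{assumption}[Assumptions on $W$]\label{ass:W}
$W$ is real, continuous and even, $W(x+\frac12)=-W(x)$, and
\begin{equation}\label{eq:theta}
\vartheta_\sharp:=\int_0^1W\,\ov\Phi^{\,2}\,dx\neq0.
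\end{equation}
\end{assumption}

The first theorem identifies the profile $\Psi$. Throughout, we write
\[
s:=\operatorname{sgn}\vartheta_\sharp,\qquad \lambda:=\frac{\sqrt{\vartheta_\sharp^2-\mu_\sharp^2}}{|c_\sharp|}.
\]

\begin{theorem}[Solutions to \eqref{NLD}]\label{thm:NLD}
Let $c_\sharp,\vartheta_\sharp,\mu_\sharp,\beta_1,\beta_2$ be real, with $c_\sharp\ne0$, $|\mu_\sharp|<|\vartheta_\sharp|$, $\beta_1>0$ and $|\beta_2|\le\beta_1$. Up to sign, \eqref{NLD} has exactly one non--trivial solution that vanishes at infinity and has the form
\begin{equation}\label{eq:form}
\Psi=(\psi,\ov\psi)^T,\qquad \psi(-y)=s\,\ov{\psi(y)}.
\end{equation}
It is smooth, and $|\Psi^{(k)}(y)|\le C_k\,e^{-\lambda|y|}$ for every $k\in\N$ and $y\in\R$.
\end{theorem}

The coefficients \eqref{eq:coeff} and \eqref{eq:theta} meet these requirements by Proposition \ref{prop:bloch}, so the following statement makes sense.

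\begin{theorem}[Dirac solitons for \eqref{NLS}]\label{thm:main}
Let Assumptions \ref{ass:V} and \ref{ass:W} hold, let $|\mu_\sharp|/|\vartheta_\sharp|<a<1$, and set $\mathcal I_\delta:=(\mu_*-a\delta|\vartheta_\sharp|,\,\mu_*+a\delta|\vartheta_\sharp|)$. Let $\Psi$ be given by Theorem \ref{thm:NLD} and $v_\delta$ by \eqref{eq:lead}. There are $\delta_0>0$ and a continuous map
\[
(0,\delta_0)\ni\delta\longmapsto(\mu_\delta,u_\delta)\in\mathcal I_\delta\times H^2(\R),\qquad \mu_\delta=\mu_*+\delta\mu_\sharp,
\]
such that $u_\delta$ is a non--trivial real solution of \eqref{NLS}, $u_\delta(-x)=s\,u_\delta(x)$, and
\begin{equation}\label{eq:error}
\|u_\delta-v_\delta\|_{H^2(\R)}\lesssim\delta,\qquad\forall\delta\in(0,\delta_0).
\end{equation}
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.6 and 1.8]{BDDT}. There $V$ and $W$ are smooth series in $\cos(2\pi mx)$, with $m$ even and odd respectively, and the definition of a Dirac point requires $\mu_*$ to be an antiperiodic eigenvalue. Hence our assumptions hold. The wave $\Phi_-(\cdot,\pi)$ used there is normalized, is $e^{i\pi x}$ times a $\frac12$--periodic function, and is chosen so that $\Phi_+(x,\pi)=\Phi_-(-x,\pi)=\ov{\Phi_-(x,\pi)}$. It thus satisfies \eqref{eq:Phi}, so the Bloch waves and the coefficients agree with ours. Finally, \eqref{eq:form} is the parity condition imposed there on the real and imaginary parts of $\Psi_-$.
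\end{remark}

Two further ingredients come from earlier work. The reduction of \eqref{NLD} to a planar Hamiltonian system is used in \cite{BDDT}. We integrate that system explicitly, as is customary for coupled--mode equations (see \cite[Appendix A]{CP06}, and \cite{AW89,CJ89} for $\beta_2=0$). Reflection symmetry removes the translation mode from the kernel of the linearization, as in \cite{PS07,DPS09,BDDT}, and our Wronskian argument for this follows \cite[Section 5.3]{BDDT}. No result of these papers is assumed: besides basic facts on ODEs and on $H^1(\R)$, we use only the Fredholm alternative and the contraction principle.

\subsection{Organization of the paper}

Section \ref{sec:bloch} constructs $\Phi$, and Section \ref{sec:NLD} proves Theorem \ref{thm:NLD}. Section \ref{sec:red} rewrites \eqref{NLS} as an amplitude equation and computes its mean. Section \ref{sec:main} proves Theorem \ref{thm:main}.

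\section{Bloch waves at the Dirac point}\label{sec:bloch}

\begin{proposition}\label{prop:bloch}
Under Assumption \ref{ass:V}, equation \eqref{eq:hill} has a solution $\Phi$ satisfying \eqref{eq:Phi}, unique up to sign, and
\begin{equation}\label{eq:wronsk}
i\big(\Phi'\,\ov\Phi-\Phi\,\ov\Phi{}'\big)\equiv c_\sharp\in\R\setminus\{0\}.
\end{equation}
Moreover $\beta_2\in\R$, $\beta_1>0$ and $|\beta_2|\le\beta_1$. Under Assumption \ref{ass:W}, also $\vartheta_\sharp\in\R$.
\end{proposition}

\begin{proof}
Take a real antiperiodic solution $g\not\equiv0$ and put $\phi(x):=g(x)-ig(x+\frac12)$. Translation by $\frac12$ acts on the solutions of \eqref{eq:hill}, and it multiplies $\phi$ by $i$ and $\ov\phi$ by $-i$. So $\phi,\ov\phi$ form a basis of solutions, and the first condition in \eqref{eq:Phi} singles out the multiples of $\phi$. The Wronskian of this basis is a non--zero constant, and in particular $\phi(0)\ne0$.

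Exactly two multiples $\pm\Phi$ of $\phi$ are normalized and real at $0$, as \eqref{eq:Phi} requires. The solution $\ov{\Phi(-x)}$ also satisfies the first condition in \eqref{eq:Phi} and agrees with $\Phi$ at $0$, so it equals $\Phi$.

The left hand side of \eqref{eq:wronsk} is a real non--zero constant, and integrating by parts over $[0,1]$ shows that it is $c_\sharp$. The functions $\Phi^4$ and $W\ov\Phi^{\,2}$ are $1$--periodic and are conjugated by $x\mapsto-x$, so their means are real. The inequalities are clear from \eqref{eq:coeff}.
\end{proof}

\section{Proof of Theorem \ref{thm:NLD}}\label{sec:NLD}

For $\Psi=(\psi,\ov\psi)^T$ the two lines of \eqref{NLD} are conjugate to each other, and they reduce to
\begin{equation}\label{eq:avg}
\psi'=f_0(\psi),\qquad f_0(z):=\frac{i}{c_\sharp}\big(\vartheta_\sharp\ov z-\mu_\sharp z-3\beta_1|z|^2z-\beta_2\ov z^{\,3}\big).
\end{equation}
This planar system is Hamiltonian: $f_0=\frac{i}{c_\sharp}\partial_{\ov z}E$, where
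\[
E(\sqrt\rho\,e^{i\theta}):=\rho A(\theta)-\tfrac12\rho^2B(\theta),\qquad A(\theta):=\vartheta_\sharp\cos2\theta-\mu_\sharp,\qquad B(\theta):=3\beta_1+\beta_2\cos4\theta .
\]
In particular $E$ is conserved and $Df_0$ has zero trace. Note that $B\ge2\beta_1>0$.

\begin{proof}[Proof of Theorem \ref{thm:NLD}]
Replacing $\psi$ by $i\psi$ changes the sign of $\vartheta_\sharp$ in \eqref{eq:avg} and that of $s$ in \eqref{eq:form}, so we may assume $\vartheta_\sharp>0$. For $\psi=\sqrt\rho\,e^{i\theta}$ with $\rho>0$, equation \eqref{eq:avg} reads
\[
c_\sharp\theta'=A(\theta)-\rho B(\theta),\qquad c_\sharp\rho'/\rho=-A'(\theta)+\tfrac12\rho B'(\theta).
\]
Both equations hold if $c_\sharp\theta'=-A(\theta)<0$ and $\rho=2A(\theta)/B(\theta)$. Set
\[
\kappa:=\sqrt{\frac{\vartheta_\sharp-\mu_\sharp}{\vartheta_\sharp+\mu_\sharp}},\qquad \omega:=\lambda\operatorname{sgn}c_\sharp,\qquad t:=\tanh\omega y,\qquad \theta:=-\arctan(\kappa t).
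\]
Since $c_\sharp\omega\kappa=\vartheta_\sharp-\mu_\sharp$, we have
\[
A(\theta)=\frac{(\vartheta_\sharp-\mu_\sharp)(1-t^2)}{1+\kappa^2t^2}=-c_\sharp\theta'>0 .
\]
We thus obtain the smooth solution
\[
\psi(y)=\sqrt{\frac{2(\vartheta_\sharp-\mu_\sharp)}{B(\theta(y))}}\;\frac{1}{\cosh\omega y+i\kappa\sinh\omega y},
\]
which satisfies \eqref{eq:form} and $|\psi(y)|\le C_0e^{-\lambda|y|}$. By \eqref{eq:avg}, each $\psi^{(k)}$ is a polynomial in $\psi,\ov\psi$ without constant term, so it decays at the same rate.

If $\varphi$ is any non--trivial solution of \eqref{eq:avg} with the same symmetry that vanishes at infinity, then $\varphi(0)\in\R\setminus\{0\}$ and $E(\varphi(0))=0$. Hence $\varphi(0)^2=2A(0)/B(0)=\psi(0)^2$, and $\varphi=\pm\psi$ because $f_0$ is odd.
\end{proof}

\section{An exact amplitude equation for (\ref{NLS})}\label{sec:red}

From now on the hypotheses of Theorem \ref{thm:main} are in force and $\delta\in(0,1]$. For $x\in\R$ and $z\in\C$ define
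\begin{equation}\label{eq:f}
U:=z\,\Phi(x)+\ov z\,\ov{\Phi(x)},\qquad N(x,z):=(W(x)-\mu_\sharp)U-U^3,\qquad f(x,z):=\frac{i}{c_\sharp}\ov{\Phi(x)}\,N(x,z).
\end{equation}
Observe that $N$ is real and that $f$ is $1$--periodic in $x$.

\begin{lemma}[Variation of constants]\label{lem:voc}
Let $z\in C^1(\R)$ solve
\begin{equation}\label{eq:amp}
z'(y)=f\big(y/\delta,z(y)\big),
\end{equation}
and set $Z(x):=z(\delta x)$. Then $u:=2\sqrt\delta\,\Re(Z\Phi)$ solves \eqref{NLS}, and $u'=2\sqrt\delta\,\Re(Z\Phi')$.
\end{lemma}

\begin{proof}
We have $Z'=i\delta c_\sharp^{-1}\ov\Phi N$, with $N=N(x,Z(x))$ real. Hence $\Re(Z'\Phi)=0$, which gives the formula for $u'$. Moreover $2\Re(Z'\Phi')=\delta N$ by \eqref{eq:wronsk}. Therefore, by \eqref{eq:hill},
\[
u''=(V-\mu_*)u+\delta^{3/2}N=(V-\mu_*)u+\delta(W-\mu_\sharp)u-u^3.\qedhere
\]
\end{proof}

\begin{lemma}[The mean of $f$]\label{lem:mean}
For every $z\in\C$ we have $\int_0^1f(x,z)\,dx=f_0(z)$.
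\end{lemma}

\begin{proof}
Expand
\[
\ov\Phi U=z|\Phi|^2+\ov z\,\ov\Phi^{\,2},\qquad
\ov\Phi U^3=z^3|\Phi|^2\Phi^2+3|z|^2z\,|\Phi|^4+3|z|^2\ov z\,|\Phi|^2\ov\Phi^{\,2}+\ov z^{\,3}\ov\Phi^{\,4}.
\]
The functions $W|\Phi|^2$, $\Phi^2$, $|\Phi|^2\Phi^2$ and their conjugates change sign under $x\mapsto x+\frac12$, so they have zero mean. By \eqref{eq:Phi}, \eqref{eq:coeff} and \eqref{eq:theta}, the remaining terms give $f_0(z)$.
\end{proof}

It follows that
\[
h(x,z):=\int_0^x\big(f(t,z)-f_0(z)\big)\,dt
\]
is $1$--periodic in $x$. Both $f$ and $h$ are cubic polynomials in $z,\ov z$ without constant term. Their coefficients are periodic, continuous for $f$ and $C^1$ for $h$. Since $W$ is even and $\Phi(-x)=\ov{\Phi(x)}$, we have $N(-x,s\ov z)=sN(x,z)$, whence
\begin{equation}\label{eq:sym}
f(-x,s\ov z)=-s\ov{f(x,z)},\qquad f_0(s\ov z)=-s\ov{f_0(z)},\qquad h(-x,s\ov z)=s\ov{h(x,z)}.
\end{equation}

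\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma \ref{lem:voc}, we need a solution of \eqref{eq:amp} close to the function $\psi$ of Theorem \ref{thm:NLD}. Let $(Sw)(y):=s\,\ov{w(-y)}$ and
\[
X:=\{w\in H^1:Sw=w\},\qquad Y:=\{g\in L^2:Sg=-g\},\qquad F_0(w):=w'-f_0(w).
\]
Since $H^1\subset L^\infty$, the polynomial map $F_0:H^1\to L^2$ is smooth. By \eqref{eq:sym} we have $F_0\circ S=-S\circ F_0$, so $F_0$ maps $X$ to $Y$. Moreover $\psi\in X$ and $F_0(\psi)=0$.

\subsection{Inversion of the linearized equation}

\begin{proposition}\label{prop:L}
The operator $L:=DF_0(\psi)=\partial_y-Df_0(\psi)$ is an isomorphism from $X$ to $Y$.
\end{proposition}

\begin{proof}
The map $M:=Df_0(0)$, that is $M\zeta=ic_\sharp^{-1}(\vartheta_\sharp\ov\zeta-\mu_\sharp\zeta)$, satisfies $M^2=\lambda^2>0$. Hence $\partial_y-M:H^1\to L^2$ has the bounded inverse $(\partial_y+M)(\partial_y^2-\lambda^2)^{-1}$. As $\partial_y-M=DF_0(0)$ anticommutes with $S$, it is an isomorphism from $X$ to $Y$. The operator $L$ differs from it by multiplication by a continuous matrix function vanishing at infinity, which is compact from $H^1$ to $L^2$. By the Fredholm alternative it suffices to show that $L$ is injective on $X$.

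Let $\zeta\in X$ with $L\zeta=0$. Then $\zeta$ and $\psi'$ solve the same planar linear system, whose matrix has zero trace. Their Wronskian $\Im(\ov{\psi'}\zeta)$ is therefore constant, and it is zero because it is integrable. On the other hand, $S\zeta=\zeta$ and $S\psi'=-\psi'$ imply that $\ov{\psi'(0)}\zeta(0)$ is purely imaginary. So $\ov{\psi'(0)}\zeta(0)=0$. Since $\psi$ is a non--constant solution of an autonomous equation, $\psi'(0)\neq0$. Hence $\zeta(0)=0$ and $\zeta\equiv0$.
\end{proof}

\subsection{The fixed point argument}

We look for a solution of \eqref{eq:amp} in the form
\begin{equation}\label{eq:z}
z(y)=w(y)+\delta\,h\big(y/\delta,w(y)\big),\qquad w\in X.
\end{equation}

\begin{proposition}\label{prop:fp}
There are $\delta_0>0$ and a continuous map $(0,\delta_0)\ni\delta\mapsto w_\delta\in X$ such that $\|w_\delta-\psi\|_{H^1}\lesssim\delta$ and \eqref{eq:z}, with $w=w_\delta$, defines a $C^1$ solution $z_\delta\in X$ of \eqref{eq:amp}.
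\end{proposition}

\begin{proof}
For $w\in X$ and $z$ as in \eqref{eq:z}, set $F_\delta(w):=z'-f(\cdot/\delta,z)$. By \eqref{eq:sym}, $z\in X$ and $F_\delta(w)\in Y$. If $F_\delta(w)=0$, then $z'$ is continuous and $z$ solves \eqref{eq:amp}. Since $\partial_xh=f-f_0$, we find
\[
F_\delta(w)=F_0(w)+\delta R_\delta(w),
\]
where, with $x=y/\delta$,
\[
R_\delta(w):=D_zh(x,w)\,w'-\frac{f\big(x,w+\delta h(x,w)\big)-f(x,w)}{\delta}.
\]
Recall that $f$ and $h$ are polynomials in their second argument and its conjugate, without constant term. So $R_\delta(w)$ is a fixed finite sum of terms
\[
\delta^j\,b(y/\delta)\,w_0w_1\cdots w_n,\qquad w_0\in\{w,\ov w,w',\ov w'\},\quad w_1,\dots,w_n\in\{w,\ov w\},
\]
with $j,n\ge0$ and $b$ continuous and periodic. Estimate $w_0$ in $L^2$ and the other factors in $L^\infty$. This shows that $R_\delta:X\to Y$ is smooth, and that $R_\delta$ and $DR_\delta$ are bounded on bounded sets, uniformly in $\delta\in(0,1]$. By dominated convergence, $\delta\mapsto R_\delta(w)\in L^2$ is continuous on $(0,1]$ for each fixed $w$.

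The zeros of $F_\delta$ are the fixed points of $T_\delta(w):=w-L^{-1}F_\delta(w)$, and
\[
DT_\delta(w)=L^{-1}\big(DF_0(\psi)-DF_0(w)-\delta DR_\delta(w)\big),\qquad T_\delta(\psi)-\psi=-\delta L^{-1}R_\delta(\psi).
\]
We can thus choose first $r>0$ and then $\delta_0\in(0,1]$ so that, for $\delta<\delta_0$, we have $\|DT_\delta\|\le\frac12$ on the closed ball $\mathcal B\subset X$ of centre $\psi$ and radius $r$, and $\|T_\delta(\psi)-\psi\|_{H^1}\le C\delta\le r/2$. Then $T_\delta$ is a contraction of $\mathcal B$ into itself, and its fixed point satisfies $\|w_\delta-\psi\|_{H^1}\le2C\delta$. Finally,
\[
\|w_{\delta'}-w_\delta\|_{H^1}\le2\,\|T_{\delta'}(w_\delta)-T_\delta(w_\delta)\|_{H^1}\longrightarrow0\qquad\text{as }\delta'\to\delta.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Clearly $\mu_\delta$ is continuous in $\delta$ and lies in $\mathcal I_\delta$. Set
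\begin{equation}\label{eq:Z}
Z_\delta(x):=z_\delta(\delta x)=w_\delta(\delta x)+\delta\,h\big(x,w_\delta(\delta x)\big).
\end{equation}
Lemma \ref{lem:voc} gives a real solution $u_\delta$ of \eqref{NLS} with
\begin{equation}\label{eq:u}
u_\delta=2\sqrt\delta\,\Re(Z_\delta\Phi),\qquad u_\delta'=2\sqrt\delta\,\Re(Z_\delta\Phi').
\end{equation}
It satisfies $u_\delta(-x)=s\,u_\delta(x)$ because $z_\delta\in X$. By \eqref{eq:wronsk} and \eqref{eq:u}, $u_\delta(0)=u_\delta'(0)=0$ would force $Z_\delta(0)=0$. But $Z_\delta(0)=w_\delta(0)\to\psi(0)\ne0$ as $\delta\to0$, so $u_\delta$ is non--trivial, after decreasing $\delta_0$ if necessary.

Multiplication by a periodic or antiperiodic $C^1$ function is bounded on $H^1$. This applies to $\Phi$, $\Phi'$ and the coefficients of $h$. Since $H^1$ is an algebra on which dilations act strongly continuously, \eqref{eq:Z} shows that $\delta\mapsto Z_\delta\in H^1$ is continuous. By \eqref{eq:u} the same holds for $u_\delta$ and $u_\delta'$, so $\delta\mapsto u_\delta\in H^2$ is continuous.

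It remains to prove \eqref{eq:error}. For $g\in H^1$ and $\delta\le1$ we have
\[
\sqrt\delta\,\|g(\delta\,\cdot)\|_{H^1}\le\|g\|_{H^1},\qquad \|h(\cdot,g)\|_{H^1}\lesssim\big(1+\|g\|_{L^\infty}^2\big)\|g\|_{H^1}.
\]
As $w_\delta$ is bounded in $H^1$, hence in $L^\infty$, the difference $e_\delta:=Z_\delta-\psi(\delta\,\cdot)$ satisfies
\[
\sqrt\delta\,\|e_\delta\|_{H^1}\lesssim\|w_\delta-\psi\|_{H^1}+\delta\|w_\delta\|_{H^1}\lesssim\delta .
\]
Now $v_\delta=2\sqrt\delta\,\Re\big(\psi(\delta\,\cdot)\Phi\big)$, so \eqref{eq:u} yields
\[
u_\delta-v_\delta=2\sqrt\delta\,\Re(e_\delta\Phi),\qquad
(u_\delta-v_\delta)'=2\sqrt\delta\,\Re(e_\delta\Phi')-2\delta^{3/2}\Re\big(\psi'(\delta\,\cdot)\Phi\big).
\]
Since $\psi'\in H^1$, both right hand sides are $O(\delta)$ in $H^1$. This is \eqref{eq:error}.
\end{proof}

\begin{remark}
Formula \eqref{eq:Z} also gives $\|e_\delta\|_{L^\infty}\lesssim\delta$. Hence $\|u_\delta-v_\delta\|_{L^\infty}\lesssim\delta^{3/2}$, which is better than what \eqref{eq:error} and the Sobolev embedding provide.
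\end{remark}

\begin{thebibliography}{99}

\bibitem{AW89} A.~B. Aceves, S. Wabnitz, \emph{Self--induced transparency solitons in nonlinear refractive periodic media}, Phys. Lett. A \textbf{141} (1989), 37--42.

\bibitem{BDDT} W. Borrelli, E. Danesi, S. Dovetta, L. Tentarelli, \emph{Dirac solitons in one--dimensional nonlinear Schr\"odinger equations}, arXiv:2512.24089.

\bibitem{CJ89} D.~N. Christodoulides, R.~I. Joseph, \emph{Slow Bragg solitons in nonlinear periodic structures}, Phys. Rev. Lett. \textbf{62} (1989), 1746--1749.

\bibitem{CP06} M. Chugunova, D. Pelinovsky, \emph{Block--diagonalization of the linearized coupled--mode system}, arXiv:math/0504442.

\bibitem{D26} E. Danesi, \emph{Rigorous derivation of an effective model for periodic Schr\"odinger equations with linear band crossing of Dirac type}, arXiv:2603.17747.

\bibitem{DPS09} T. Dohnal, D. Pelinovsky, G. Schneider, \emph{Coupled--mode equations and gap solitons in a two--dimensional nonlinear elliptic problem with a separable periodic potential}, J. Nonlinear Sci. \textbf{19} (2009), 95--131.

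\bibitem{FLW17} C.~L. Fefferman, J.~P. Lee-Thorp, M.~I. Weinstein, \emph{Topologically protected states in one--dimensional systems}, Mem. Amer. Math. Soc. \textbf{247} (2017), no. 1173.

\bibitem{GH83} J. Guckenheimer, P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, New York, 1983.

\bibitem{MWY12} B.~A. Malomed, T. Wagenknecht, K. Yagasaki, \emph{Families of solitons in Bragg supergratings}, arXiv:1202.6507.

\bibitem{PS07} D. Pelinovsky, G. Schneider, \emph{Justification of the coupled--mode approximation for a nonlinear elliptic problem with a periodic potential}, Appl. Anal. \textbf{86} (2007), 1017--1036.

\end{thebibliography}

\end{document}
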